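\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Open problem}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Haus}{\mathbf{Haus}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}
\title{When Is the Logic of Injectivity Complete?}
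\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ad\'amek, H\'ebert and Sousa proved that their finitary and $k$-ary
injectivity logics are complete in strongly locally ranked categories.
We replace this hypothesis by a chain condition on quotients, valid for an
arbitrary factorization system, and prove that the condition is also
necessary once parameters are allowed. A second criterion applies to every
cocomplete category. For bounded categories, such as Hausdorff spaces, we
bound the length of proofs by a pressing-down argument. For topological
spaces with at most $\alpha$ points, $\alpha$ infinite, the $k$-ary logic
turns out to be complete iff $k>2^\alpha$. For epireflective subcategories
the optimal uniform bound is $k>2^{2^\alpha}$.
\end{abstract}

\section{Introduction}

An object $X$ is \emph{injective} with respect to $h\colon A\to B$ when
composition with $h$ maps $\hom(B,X)$ onto $\hom(A,X)$. Morphisms can thus be
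read as sentences, and objects as their models. One writes $\HH\models h$ if
$h$ holds in all models of the set $\HH$. Ad\'amek, H\'ebert and Sousa
\cite{AHS} axiomatized this relation by three rules:
\begin{center}
\begin{tabular}{lcl}
{\sc cancellation} & $\dfrac{g\cdot h}{h}$ & \\[3ex]
{\sc pushout} & $\dfrac{h}{h'}$ & for a pushout $h'$ of $h$\\[3ex]
{\sc transfinite composition} & $\dfrac{h_i\ (i<\beta)}{h}$ &
for a composite $h$ of $(h_i)_{i<\beta}$.
\end{tabular}
\end{center}
In the \emph{$k$-ary} logic, $\beta$ and the length of proofs are less than a
regular cardinal $k$. The case $k=\aleph_0$ is the \emph{finitary} logic.

The main result of \cite{AHS} (Theorems 6.2 and 6.6 there) concerns a
factorization system $(\E,\M)$ in which $\E$ consists of epimorphisms. An
object has \emph{rank $k$} if it is $k$-generated with respect to $\M$ and has
fewer than $k$ quotients. The $k$-ary logic is proved complete for morphisms
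between such objects, provided the category is \emph{strongly locally ranked}:
\begin{enumerate}
\item[(i)] it is cocomplete;
\item[(ii)] all objects have a rank, and each rank has only a set of
isomorphism classes;
\item[(iii)] for every $\mu$, rank $\mu$ is inherited by quotients and by
$\mu$-small colimits;
\item[(iv)] $\M$ is closed under filtered colimits.
\end{enumerate}
These requirements are severe. Although $\Top$ and $\Haus$, with surjections
and embeddings, are listed as examples in \cite{AHS}, they do not meet them.
In $\Top$ condition (iii) fails, since a countable coproduct of points has
uncountably many quotients. It was shown in \cite[Sections 3 and 4]{AHuRT} that
(iv) fails in $\Top$ too, and that no nonempty object of $\Haus$ is finitely
generated with respect to embeddings.

We determine what completeness really requires. Call an object
\emph{$k$-Noetherian} if it has no strictly increasing chain of $k$ quotients.
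Our main result (Theorem \ref{main}) holds for any factorization system on any
cocomplete category:
\begin{quote}\emph{Let $\lambda\le k$, and let $\C$ be a class of
$\lambda$-generated objects closed under $\lambda$-small colimits and
quotients. The $k$-ary logic, with parameters from $\C$, is complete for $\C$
iff all objects of $\C$ are $k$-Noetherian.}
\end{quote}
``With parameters'' means in all categories $P\downarrow\A$ with $P\in\C$; the
initial object gives the ordinary logic. Thus (ii), (iv) and the assumption on
$\E$ disappear, and the count of quotients becomes a chain condition. Moreover,
closure is needed only under $\lambda$-small colimits, where $\lambda$ may be
much smaller than $k$. This is what makes the theorem applicable to $\Top$ for
successor cardinals $k$. Closure under colimits cannot be dropped altogether:
the theorem of \cite{AHS} is false without the word ``strongly''
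(Example \ref{lattice}).

Factorization systems can be avoided entirely. In any cocomplete category, a
class closed under $k$-small colimits has a complete $k$-ary logic in all
relevant slices and coslices iff its objects are $k$-presentable in its colimit
closure (Theorem \ref{criterion}).

For categories like $\Haus$ we use a different method. Under the boundedness
condition of Freyd and Kelly, attaching cells to unsolved extension problems
\emph{in any order} stops after an explicitly bounded number of steps
(Theorem \ref{greedy}). For spaces with at most $\alpha$ points, $\alpha$
infinite, the two methods show that the $k$-ary logic is complete
\begin{enumerate}
\item[(a)] in $\Top$ iff $k>2^\alpha$;
\item[(b)] in all epireflective subcategories of $\Top$ iff $k>2^{2^\alpha}$.
\end{enumerate}

Two things remain unsettled. Our necessary conditions use parameters, and do
not hold without them (Example \ref{param}). And for the particular category
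$\Haus$ we only locate the threshold between the bounds in (a) and (b).

\medskip\noindent\textbf{Related work}\quad
Completeness with no bound on the length of proofs follows from cellular weak
reflections. These were constructed for locally ranked categories in
\cite{AHRT}, and for the categories of Freyd and Kelly \cite{FK} in
\cite{AHS9}. The latter paper also proves completeness for quasi-presentable
proper classes in locally presentable categories. An order-enriched logic is
treated in \cite{AS}. Our concern is with sets of morphisms and with short
proofs.

Proposition \ref{fat} is essentially known: see \cite[3.6, 3.7]{AHS} and the
fat small object argument of Makkai, Rosick\'y and Vok\v r\'\i nek \cite{MRV}.
Passing from generated to presentable objects by controlling quotients goes
back to Gabriel and Ulmer \cite{GU}. Di Liberti and Rosick\'y \cite{DR} do this
for factorization systems satisfying cowellpoweredness and a form of (iv), with
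an unspecified increase of the cardinal. Fajstrup and Rosick\'y \cite{FR}
proved that the colimit closure of a set of spaces is locally presentable.
Waiting for images to stabilize, as we do in Sections 4 and 5, is a technique
found in Kelly \cite{K} and in \cite{AHRT}. Our lower bounds use a rigid space
of Banakh and Stelmakh \cite{BS}.

\section{Logic of injectivity}

\begin{assu}
$\A$ is a cocomplete, locally small category, and $k,\lambda$ are infinite
regular cardinals. Classes of objects are closed under isomorphism and are
regarded as full subcategories. A set or a diagram is \emph{$k$-small} if its
cardinality is less than $k$.
\end{assu}

\begin{defn}
A \emph{composite} of $(h_i)_{i<\beta}$ is the morphism $A_0\to A_\beta$ of a
chain $(A_i)_{i\le\beta}$ that has the steps $h_i\colon A_i\to A_{i+1}$ and is
a colimit at limit ordinals. For $\beta=0$ it is an identity. We write
$\HH\vdash_k h$ if $h$ has a proof from $\HH$ in the $k$-ary logic. The logic
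is sound, that is, $\HH\vdash_k h$ implies $\HH\models h$ \cite[Section 2]{AHS}.

Let $\C$ be a class of objects, and let $\HH\cup\{h\}$ range over the sets of
morphisms of $\C$. The $k$-ary logic is
\begin{itemize}
\item \emph{complete for $\C$} if $\HH\models h$ implies $\HH\vdash_k h$;
\item \emph{compact for $\C$} if $\HH\models h$ implies $\HH_0\models h$ for
some $k$-small $\HH_0\subseteq\HH$.
\end{itemize}
Here $\models$ refers to all objects of $\A$. By soundness, completeness
implies compactness.
\end{defn}

A \emph{$k$-small complex} is a composite of fewer than $k$ pushouts of members
of $\HH$.

\begin{lem}\label{normal}
$\HH\vdash_k h$ iff $g\cdot h$ is a $k$-small complex for some $g$.
\end{lem}

\begin{proof}
Such an $h$ is derived by {\sc pushout}, {\sc transfinite composition} and one
{\sc cancellation}. Conversely, the class of these $h$ contains $\HH$ and is
closed under {\sc cancellation}. It is closed under {\sc pushout}, since a
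pushout of $gh$ is a complex that factors through the corresponding pushout
of $h$.

Now let $\beta<k$, and let each step $h_i\colon A_i\to A_{i+1}$ of a composite
$h$ give a $k$-small complex $g_ih_i$. Define a chain $(B_i)_{i\le\beta}$ and
natural morphisms $r_i\colon A_i\to B_i$, starting from $r_0=\id$. Let
$B_i\to B_{i+1}$ be the pushout of $g_ih_i$ along $r_i$, let $r_{i+1}$ be $g_i$
followed by the pushout injection, and take colimits at limit ordinals. Then
$r_\beta h$ is a complex, and it is $k$-small since $k$ is regular.
\end{proof}

\begin{nota}[Parameters]
For an object $W$, let $\C_W$ be the class of those objects $W\to X$ of
$W\downarrow\A$ that are pushouts of morphisms of $\C$. If $W\in\C$ and $\C$ is
closed under pushouts, these are just the morphisms $W\to X$ with $X\in\C$.

For $w\colon W\to Z$, let $\A_w$ be the category of factorizations
$W\to X\to Z$ of $w$, and let $\C_w$ consist of those whose first part lies in
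$\C_W$. Both $W\downarrow\A$ and $\A_w$ are cocomplete, with filtered colimits
formed in $\A$.
\end{nota}

\section{Completeness in cocomplete categories}

\begin{defn}
Let $\overline\C$ be the closure of $\C$ under all small colimits in $\A$. We
call $\C$ \emph{$k$-self-presentable} if for each $P\in\C$ the functor
$\hom(P,-)$ preserves $k$-directed colimits of diagrams in $\overline\C$.
\end{defn}

\begin{prop}\label{fat}
The $k$-ary logic is complete for every $k$-self-presentable class.
\end{prop}

\begin{proof}
Let $\HH\models h$, with $h\colon A\to B$ and all members of $\HH$ in $\C$.

(1) We construct a well-ordered set $T$ of \emph{cells}. A cell $t$ carries a
member $h_t\colon P_t\to Q_t$ of $\HH$, a closed $k$-small set $\sigma_t$ of
earlier cells, and a morphism $u_t\colon P_t\to X(\sigma_t)$. Here $S$ is
\emph{closed} if $\sigma_t\subseteq S$ for all $t\in S$. For closed $S$, the
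object $X(S)$ is universal among objects with morphisms
$a_S\colon A\to X(S)$ and $q_t\colon Q_t\to X(S)$, $t\in S$, satisfying
\[ q_t\cdot h_t=x_{\sigma_t,S}\cdot u_t ,\]
where $x_{R,S}\colon X(R)\to X(S)$ is induced by $R\subseteq S$. This is a
legitimate recursion. Initial segments of $S$ are closed, and $X(S)$ arises from
$A$ by pushing out the $h_t$ in their order, with colimits at limit steps. Hence
$X(S)\in\overline\C$, and $a_S$ is a $k$-small complex when $S$ is $k$-small.

The cells are added in $k$ stages. At each stage we add, after all earlier
cells, one cell for every triple consisting of a closed $k$-small set $S$ of
cells of earlier stages, a member $P\to Q$ of $\HH$, and a morphism
$P\to X(S)$.

(2) The closed $k$-small subsets of $T$ form a $k$-directed poset and cover
$T$. By the universal property, $X(T)$ is the colimit of the corresponding
objects $X(S)$. Thus a morphism from the domain of a member of $\HH$ to $X(T)$
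factors through some $X(S)$. The cells of $S$ all appear before some stage, and
a cell of that stage provides the required extension. So $X(T)$ is
$\HH$-injective.

(3) Consequently $a_T=f\cdot h$ for some $f\colon B\to X(T)$. Write
$f=x_{S,T}\cdot g$ with $S$ closed and $k$-small. Since $x_{S,T}$ merges $gh$
and $a_S$, and $A\in\C$, we can enlarge $S$ so that $gh=a_S$. Now apply
Lemma \ref{normal}.
\end{proof}

\begin{lem}\label{stable}
If $\C$ is $k$-self-presentable and $W\in\overline\C$, then $\C_W$ and all the
classes $\C_w$, for $w\colon W\to Z$, are $k$-self-presentable.
\end{lem}

\begin{proof}
The objects $y\colon W\to X$ with $X\in\overline\C$ include $\C_W$ and are
closed under colimits in $W\downarrow\A$. Consider the pushout of a morphism
$g\colon Q\to Q'$ of $\C$ along $u\colon Q\to W$. A morphism from it to $y$ is
the same as a morphism $q\colon Q'\to X$ with $qg=yu$. Since $Q,Q'\in\C$, the
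set of these $q$ commutes with $k$-directed colimits. In $\A_w$ one also
prescribes the composite $Q'\to X\to Z$, which does not affect the argument.
\end{proof}

\begin{thm}\label{criterion}
For a class $\C$ closed under $k$-small colimits the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is $k$-self-presentable;
\item[(b)] the $k$-ary logic of $\A_w$ is complete for $\C_w$, for all
$w\colon W\to Z$ with $W\in\overline\C$;
\item[(c)] the $k$-ary logic of $\A_w$ is compact for $\C_w$, for all such $w$.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{fat} and \ref{stable} only (c)$\Rightarrow$(a) remains. We apply (c) to
morphisms whose domain is the initial object of $\A_w$. It then says the
following, for objects $U_i,U$ of $\C_w$:
\begin{itemize}
\item[$(*)$] if every object of $\A_w$ receiving a morphism from each $U_i$
receives one from $U$, then this is already true of a $k$-small subfamily of
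the $U_i$.
\end{itemize}

(1) Let $Z=\coprod_{i\in I}X_i$, with $X_i\in\C$, and let $P,X\in\C$.

\emph{Every $f\colon P\to Z$ factors through a $k$-small subcoproduct.} Take
$w\colon0\to Z$, $U_i=X_i$ and $U=P$. If $Y\to Z$ receives a morphism from each
$U_i$, then it has a section, so it receives one from $U$. Apply $(*)$ and take
the coproduct of the resulting subfamily as $Y$.

\emph{If $X\to X+Z$ merges $u,v\colon P\to X$, then so does
$X\to X+\coprod_{i\in I_0}X_i$ for some $k$-small $I_0$.} Take
$w\colon X\to X+Z$ and $U_i=X+X_i$, and let $U$ be the coequalizer of $u,v$. If
$Y$ receives a morphism from each $U_i$, then $X\to Y$ factors through $w$, and
hence through $U$. Apply $(*)$ to $Y=X+\coprod_{i\in I_0}X_i$.

(2) Let $(X_i,x_{ij})$ be a $k$-directed diagram in $\C$ with colimit $Z$, and
let $P\in\C$. We show that $\hom(P,-)$ preserves this colimit. Let
$w\colon W=\coprod X_i\to Z$ be the canonical epimorphism, and $\iota_i$ the
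injections. For $i\le j$ let $W\to U_{ij}$ be the coequalizer of $\iota_i$ and
$\iota_jx_{ij}$. It is a pushout of the codiagonal of $X_i$, so
$U_{ij}\in\C_w$. If $Y$ receives morphisms from all $U_{ij}$, then $W\to Y$
factors through $w$ by a section of $Y\to Z$. On the other hand, every
$k$-small family of the $U_{ij}$ maps, for all sufficiently large $l$, to
\[ T_l=X_l+\coprod_{i\not\le l}X_i .\]
Here $W\to T_l$ is given by $x_{il}$ on the summands with $i\le l$, and by the
injections on the others.

Given $f\colon P\to Z$, apply $(*)$ to $U=W+P$. Then $f$ factors through some
$T_l$. By (1) it factors through a $k$-small subcoproduct of $T_l$, and so
through some $X_j$.

Given $u,v\colon P\to X_i$ merged in $Z$, apply $(*)$ to the coequalizer $U$ of
$\iota_iu$ and $\iota_iv$. Then $X_l\to T_l$ merges $x_{il}u$ and $x_{il}v$ for
some $l\ge i$. By (1) they are merged in a $k$-small subcoproduct containing
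$X_l$, and so in some $X_j$.

(3) Let $\D\subseteq\C$ be essentially small and closed under $k$-small
colimits. The functors $\D^{\rm op}\to\Set$ preserving $k$-small limits form a
locally $k$-presentable category $\widehat\D$. Its representables are
$k$-presentable, and each object is a $k$-directed colimit of them
\cite[Chapter 1]{AR}. The functor $\A\to\widehat\D$, $X\mapsto\hom(-,X)$, has a
left adjoint $F$ extending the inclusion of $\D$. By (2) the unit is
invertible. Thus $F$ is fully faithful and cocontinuous, and its essential
image is $\overline\D$. So $\D$ is $k$-self-presentable. Finally, any object of
$\C$ together with any small diagram in $\overline\C$ lies in $\D$,
respectively $\overline\D$, for one such $\D$.
\end{proof}

\section{Completeness for Noetherian objects}

\begin{assu}
In this section $(\E,\M)$ is an arbitrary orthogonal factorization system
on $\A$. \emph{Quotients} are given by morphisms of $\E$, which need not be
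epimorphisms. We use the standard facts that $gf,g\in\M$ implies $f\in\M$,
that $gf,f\in\E$ implies $g\in\E$, and that $\E$ is closed under wide pushouts
and under colimits of chains with a fixed domain.
\end{assu}

\begin{defn}
An object $P$ is \emph{$\lambda$-generated} if $\hom(P,-)$ preserves colimits
of $\lambda$-filtered diagrams whose connecting morphisms lie in $\M$. It is
\emph{$k$-Noetherian} if there is no chain
\[ P\to P_0\to P_1\to\dots\to P_i\to\cdots\qquad(i<k)\]
of $\E$-morphisms in which all steps $P_i\to P_{i+1}$ are non-invertible.
\end{defn}

\begin{rem}\label{stabilize}
A $k$-directed system $(P_j)$ of quotients of a $k$-Noetherian object
\emph{stabilizes}: for some $j$, all $P_j\to P_l$ with $l\ge j$ are invertible.
Otherwise a forbidden chain is obtained by recursion, choosing upper bounds at
limit steps.
\end{rem}

\begin{prop}\label{noeth}
Let $\lambda\le k$. Every class $\C$ of $\lambda$-generated, $k$-Noetherian
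objects that is closed under $\lambda$-small colimits and quotients is
$k$-self-presentable.
\end{prop}

\begin{proof}
Let $P\in\C$, and let $(X_i,x_{ij})$ be a $k$-directed diagram in
$\overline\C$. Choose an essentially small $\D\subseteq\C$ such that $P\in\D$,
all $X_i$ lie in $\overline\D$, and $\D$ contains all $\lambda$-small colimits
of its objects and the images of all morphisms $D\to X_i$ with $D\in\D$. It is
obtained by a closure process of length $\lambda$. Let
$N\colon\A\to\Set^{\D^{\rm op}}$ be given by $NX=\hom(-,X)$. Its left adjoint
$F$ sends a presheaf to the colimit of the projection from its category of
elements.

(1) \emph{For $Z=\colim NX_i$, the unit $Z\to NFZ$ is invertible.} Since
$\lambda\le k$, the presheaf $Z$ turns $\lambda$-small colimits into limits. So
its category of elements has $\lambda$-small colimits and is
$\lambda$-filtered. An element $(D,z)$ is represented by morphisms
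$z_j\colon D\to X_j$ for all large $j$. Call it \emph{stable} if $z_j\in\M$ for
all large $j$.

Every element maps to a stable one. Indeed, factor $z_j=m_je_j$ through its
image $D_j\in\D$. The diagonals $d_{jl}\colon D_j\to D_l$, which satisfy
$d_{jl}e_j=e_l$ and $m_ld_{jl}=x_{jl}m_j$, form a $k$-directed system of
quotients of $D$. By \ref{stabilize} there is $j$ for which all $d_{jl}$ are
invertible. Then $x_{jl}m_j\in\M$ for all $l\ge j$. So $m_j$ represents a
stable element, and $e_j$ maps $(D,z)$ to it.

The stable elements therefore form a cofinal, $\lambda$-filtered full
subcategory. A morphism $g\colon(D,z)\to(D',z')$ between them satisfies
$z'_jg=z_j$ for large $j$, so $g\in\M$. Hence for every $Q\in\D$,
\[ \hom(Q,FZ)\cong\colim_{(D,z)\ \rm stable}\hom(Q,D)
\cong\colim_{(D,z)}\hom(Q,D)\cong Z(Q).\]

(2) \emph{The counits $\varepsilon_i\colon FNX_i\to X_i$ are invertible.} The
argument of (1) also applies to the diagram consisting of $X_i$ alone. So the
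unit at $NX_i$ is invertible, and by a triangle identity so is
$N\varepsilon_i$. Thus $\hom(Y,\varepsilon_i)$ is bijective for all $Y\in\D$,
and hence for all $Y\in\overline\D$. Both $FNX_i$ and $X_i$ lie in
$\overline\D$, so the Yoneda lemma applies.

(3) By (2), $FZ\cong\colim X_i$. Under this isomorphism the $P$-component of
the unit is the canonical map $\colim\hom(P,X_i)\to\hom(P,\colim X_i)$. It is
bijective by (1).
\end{proof}

\begin{thm}\label{main}
Let $\lambda\le k$, and let $\C$ be a class of $\lambda$-generated objects
closed under $\lambda$-small colimits and quotients. The following are
equivalent:
\begin{enumerate}
\item[(a)] all objects of $\C$ are $k$-Noetherian;
\item[(b)] $\C$ is $k$-self-presentable;
\item[(c)] the $k$-ary logic of $P\downarrow\A$ is complete for $\C_P$, for all
$P\in\C$;
\item[(d)] the $k$-ary logic of $P\downarrow\A$ is compact for $\C_P$, for all
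$P\in\C$.
\end{enumerate}
In particular, (a) implies that the $k$-ary logic of $\A$ is complete for $\C$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is \ref{noeth}, (b)$\Rightarrow$(c) follows from \ref{fat}
and \ref{stable}, and (c)$\Rightarrow$(d) is soundness. Suppose that (a) fails.

(1) \emph{There is a chain $(P_i)_{i<k}$ in $\C$ whose connecting morphisms are
epimorphisms in $\E$ and whose steps are non-invertible.} This is immediate if
every $\E$-morphism with domain in $\C$ is epic. Otherwise take a non-epic
$e\colon P\to Q$ in $\E$ with $P\in\C$. Let $P_i$ be the wide pushout of copies
of $e$ indexed by the ordinals $j$ with $i\le j<k$. It is a quotient of $P$.
For $i\le l$, let $P_i\to P_l$ send the $j$-th copy of $Q$ to the
$\max(j,l)$-th one. This is a split epimorphism between quotients of $P$, so it
lies in $\E$. The step $P_i\to P_{i+1}$ merges the first two injections
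$Q\to P_i$, which are distinct because $e$ is not epic.

(2) Let $P_k$ be the colimit of this chain. The morphisms
$p_i\colon P_0\to P_i$, $i\le k$, lie in $\E$, so they are objects of
$\C_{P_0}$. Let $h_i$ be the morphism from the initial object of
$P_0\downarrow\A$ to $p_i$. An object $y\colon P_0\to Y$ is $h_i$-injective iff
$y$ factors through $p_i$. As the $p_i$ are epic, such factorizations are
compatible. Therefore $\{h_i\}_{i<k}\models h_k$.

If (d) held, we would have $\{h_j\}_{j\le i}\models h_k$ for some $i<k$. Then
$p_i$ would factor through $p_k$, and hence through $p_{i+1}$. The epimorphism
$P_i\to P_{i+1}$ would be a split monomorphism, and so invertible. Thus (d)
fails.
\end{proof}

\begin{rem}
If $\E$ consists of epimorphisms, the members of a forbidden chain are pairwise
distinct quotients. So an object of rank $k$ is $k$-generated and
$k$-Noetherian. Theorems 6.2 and 6.6 of \cite{AHS}, including the versions
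under milder assumptions given there, are therefore instances of
(a)$\Rightarrow$(c) with $\lambda=k$.
\end{rem}

\section{A construction of weak reflections}

\begin{assu}
In this section $(\E,\M)$ is \emph{proper}: $\E$ consists of epimorphisms and
$\M$ of monomorphisms. Subobjects are $\M$-subobjects.
\end{assu}

\begin{defn}[\cite{FK}]
An object $X$ is the \emph{union} of a family of subobjects if no proper
subobject contains them all. An object $P$ is \emph{$\lambda$-bounded} if every
morphism from $P$ to the union of a $\lambda$-directed family factors through a
member of the family.
\end{defn}

\begin{thm}\label{greedy}
Let $\lambda<k$, and assume $\beta^{<\lambda}<k$ for all cardinals $\beta<k$.
Let $A$ be an object and $\HH$ a $k$-small set of morphisms with
$\lambda$-bounded domains. Suppose that every coproduct $R$ of fewer than
$\lambda$ objects, each equal to $A$ or to a codomain in $\HH$, satisfies:
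\begin{enumerate}
\item[(a)] $R$ is $k$-Noetherian;
\item[(b)] $|\hom(P,I)|<k$ for every quotient $I$ of $R$ and every domain $P$
in $\HH$.
\end{enumerate}
Then there is a $k$-small complex $A\to X$ with $X$ an $\HH$-injective object.
Consequently, $\HH\models h$ implies $\HH\vdash_k h$ for every $h$ with
domain $A$.
\end{thm}

\begin{proof}
Put $X_0=A$. If $X_i$ is not $\HH$-injective, choose any
$h_i\colon P_i\to Q_i$ in $\HH$ and any $u_i\colon P_i\to X_i$ not factoring
through $h_i$. Let $X_i\to X_{i+1}$ be the pushout of $h_i$ along $u_i$. Take
colimits at limit ordinals, and denote the connecting morphisms by $x_{ij}$. We
show that this process stops before $k$. Suppose it does not.

(1) For $S\subseteq i$ with $|S|<\lambda$, let $m_{S,i}\colon I_{S,i}\to X_i$
be the image of the canonical morphism
\[ R_S=A+\coprod_{j\in S}Q_j\longrightarrow X_i .\]
These subobjects form a $\lambda$-directed family with union $X_i$. Indeed, let
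a subobject $m$ contain them all. Since $m$ is monic, induction on $j\le i$
shows that each $x_{ji}$ factors through $m$. For $j=i$ this makes $m$
invertible. As $P_i$ is $\lambda$-bounded, we can write
$u_i=m_{S_i,i}\cdot v_i$ with $S_i\subseteq i$ and $|S_i|<\lambda$.

(2) The ordinals $i<k$ of cofinality $\lambda$ form a stationary set, and
$\sup S_i<i$ for each of them. By Fodor's theorem \cite[Theorem 8.7]{J} there
is $\beta<k$ such that $S_i\subseteq\beta$ for $k$ many $i$. Since
$|\beta|^{<\lambda}\cdot|\HH|<k$, there is an unbounded set $J\subseteq k$ on
which $S_i$ has a constant value $S$ and $h_i$ has a constant value
$g\colon P\to Q$.

(3) The images $I_{S,i}$, $i\in J$, form a chain of quotients of $R_S$. Its
connecting morphisms $d_{ij}$ satisfy $m_{S,j}d_{ij}=x_{ij}m_{S,i}$. By (a) and
\ref{stabilize} we may discard an initial part of $J$ and assume that all
$d_{ij}$ are invertible. By (b) there are $i<j$ in $J$ with $v_j=d_{ij}v_i$.
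Then
\[ u_j=m_{S,j}\cdot d_{ij}\cdot v_i=x_{ij}\cdot u_i .\]
But $x_{i,i+1}u_i$ factors through $g$, by construction. So $u_j$ factors
through $g$, contrary to its choice.

The process thus yields the required complex $A\to X$. If $\HH\models h$ and
$h$ has domain $A$, this complex factors through $h$, and Lemma \ref{normal}
applies.
\end{proof}

\section{Completeness for topological spaces}

\begin{assu}
From now on $\alpha$ is an infinite cardinal. Categories of spaces carry the
factorization system (surjections, embeddings).
\end{assu}

\begin{thm}\label{top}
The $k$-ary logic of $\Top$ is complete for the spaces with at most $\alpha$
points iff $k>2^\alpha$. The finitary logic is complete for finite spaces.
\end{thm}

\begin{proof}
The colimit cocone of a directed diagram of embeddings consists of embeddings
\cite[Section 3]{AHuRT}, and it is jointly surjective. So spaces with fewer
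than $\lambda$ points are $\lambda$-generated. They are also closed under
$\lambda$-small colimits and quotients.

A continuous surjection with domain $P$ is determined by its kernel equivalence
and by the family of preimages of open sets. Along a chain of quotients the
first increases and the second decreases, and a non-invertible step changes one
of them. So finite spaces are $\aleph_0$-Noetherian, and spaces with at most
$\alpha$ points are $(2^\alpha)^+$-Noetherian. Apply Theorem \ref{main} with
$\lambda=\aleph_0$, respectively $\lambda=\alpha^+$. The necessity of
$k>2^\alpha$ is proved in Example \ref{lower1}.
\end{proof}

\begin{thm}\label{epi}
Let $\B$ be an epireflective subcategory of $\Top$, that is, a full subcategory
closed under products and subspaces. Let $\HH\cup\{h\}$ be a set of morphisms
of $\B$ between spaces with at most $\alpha$ points, and put
$\mu=(|\HH|+2)^\alpha$. Then, in $\B$,
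\[ \HH\models h\quad\text{implies}\quad\HH\vdash_{\mu^+}h .\]
In particular, for every $k>2^{2^\alpha}$ the $k$-ary logic of $\B$ is complete
for the spaces with at most $\alpha$ points.
\end{thm}

\begin{proof}
Colimits in $\B$ are surjective images of colimits in $\Top$, and unions of
subobjects are unions of subsets. So spaces with at most $\alpha$ points are
$\alpha^+$-bounded, and are closed under quotients and under coproducts of at
most $\alpha$ terms. They are $(2^\alpha)^+$-Noetherian, as above, and their
hom-sets have at most $2^\alpha$ elements. Since
$2^\alpha\le\mu=\mu^\alpha$, Theorem \ref{greedy} applies with
$\lambda=\alpha^+$ and $k=\mu^+$.

Up to isomorphism there are at most $2^{2^\alpha}$ morphisms between the spaces
considered. We may therefore assume $|\HH|\le2^{2^\alpha}$, and then
$\mu\le2^{2^\alpha}$.
\end{proof}

\begin{rem}
For $|\HH|\le2^\alpha$ we get $\mu=2^\alpha$. This is optimal already in
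$\Haus$ (Example \ref{lower1}). The bound $2^{2^\alpha}$ for arbitrary $\HH$ is
optimal for a suitable $\B$ (Example \ref{lower2}).
\end{rem}

\section{Counterexamples}

\begin{exa}\label{lattice}
\emph{Closure under colimits is needed in Theorem \ref{main}.} Let $\A$ be the
lattice of subsets of $\mathbb N$. Besides the identities, let $\E$ contain the
inclusions $X\subseteq Y$ with $|X|\ge2$, and $\M$ those with $|X|\le1$. This
is a proper factorization system. A strictly increasing chain of
$\M$-morphisms has at most three objects, so every filtered $\M$-diagram has a
largest value. Hence all objects are $\aleph_0$-generated. The category is
locally ranked in the sense of \cite{AHRT}, and satisfies (i), (ii) and (iv) of
the Introduction.

The sets $\emptyset$, $\{n\}$ and $\mathbb N$ have one quotient each, so they
have finite rank. We have
$\{\emptyset\to\{n\}\}_{n\in\mathbb N}\models(\emptyset\to\mathbb N)$, and no
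finite subset of the assumptions suffices.
\end{exa}

\begin{exa}
\emph{``Generated'' cannot be replaced by ``bounded'' in Theorem \ref{main}.}
Fix a prime $p$, and let $\A$ be the quasivariety-like category of abelian
groups $X$ with $\bigcap_np^nX=0$, which is epireflective in abelian groups.
Use surjections and injections. The finite $p$-groups are $\aleph_0$-bounded and
$\aleph_0$-Noetherian, and are closed under finite colimits and quotients.

Let $\HH$ consist of the inclusions $\mathbb Z/p^n\to\mathbb Z/p^{n+1}$,
$n\ge1$. In an $\HH$-injective group, an element annihilated by $p$ is divisible
by all $p^n$, and hence is zero. So $\HH\models(\mathbb Z/p\to0)$. But
$\mathbb Z/p^m$ is injective with respect to the inclusions with $n<m$, so no
finite subset of $\HH$ suffices.
\end{exa}

\begin{exa}\label{param}
\emph{The necessity in Theorem \ref{main} requires parameters.} Let $\A$ be the
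quasivariety of sets with constants $0,1$ satisfying $0=1\Rightarrow x=y$. Take
the factorization system (all morphisms, isomorphisms). Every object is
$\aleph_0$-generated, and the initial object $\mathbf 2$ is not
$\aleph_0$-Noetherian. Yet the finitary logic is complete for the class of all
objects.

Indeed, suppose some $g\in\HH$ merges two distinct elements. Separate them by a
morphism to $\mathbf 2$. The pushout of $g$ along it is
$\mathbf 2\to\mathbf 1$. Its pushouts are all the morphisms $X\to\mathbf 1$,
and {\sc cancellation} then yields every morphism. Otherwise $\HH$ consists of
injective homomorphisms, and these are split monomorphisms. All objects are
then $\HH$-injective, so every consequence of $\HH$ is a split monomorphism. It
is derived from an identity by {\sc cancellation}.
\end{exa}

\begin{nota}
By \cite[Corollary 1.4]{BS} there is a countably infinite Hausdorff space $K$
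whose continuous self-maps are the identity and the constants. It is
necessarily connected. Fix distinct points $a,b,c\in K$, a set $D$ of
cardinality $\alpha$, and a proper filter $\G$ on $D$ containing the cofinite
sets. Write $z_d=(d,z)$ and $K_d=\{d\}\times K$.

Let $\F\supseteq\G$ be a filter, possibly the improper filter $\mathcal PD$,
and let $V$ be a set of ultrafilters containing $\G$. The space $Y(\F,V)$ has
the underlying set $\{x\}\sqcup V\sqcup(D\times K)$. A subset $O$ is open iff
\begin{itemize}
\item each $O\cap K_d$ is open in $K_d$;
\item if $x\in O$, then $\{d: a_d,c_d\in O\}\in\G$ and $\{d:b_d\in O\}\in\F$;
\item if $p\in O\cap V$, then $\{d:b_d\in O\}\in p$.
\end{itemize}
Each $K_d$ is clopen, and the subspace $\{x\}\cup V$ is discrete. The spaces
$Y(\F)=Y(\F,\emptyset)$ are Hausdorff and have $\alpha$ points. Put
\[ P=Y(\mathcal PD),\qquad B=Y(\G),\qquad h=\id\colon P\to B .\]
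A continuous map $f$ on $P$ is continuous on $Y(\F)$ iff $f(b_d)$ converges to
$f(x)$ along $\F$.
\end{nota}

\begin{lem}\label{rigid}
Let $f\colon P\to Y(\F,V)$ be continuous. There is $g\colon D\to D$ such that on
each $K_d$ the map $f$ is constant or is $z_d\mapsto z_{g(d)}$. For every
ultrafilter $p\supseteq\G$, one of the following holds:
\begin{enumerate}
\item[(1)] $f$ is constant on $K_d$ for $p$-almost all $d$, and so $f(b_d)$
converges to $f(x)$ along $p$;
\item[(2)] $f(x)=x$, $f(b_d)=b_{g(d)}$ for $p$-almost all $d$, and
$g(p)\supseteq\G$.
\end{enumerate}
\end{lem}

\begin{proof}
The connected set $f(K_d)$ is a point or lies in a single $K_e$. The rigidity
of $K$ gives the first claim. In case (1), use $f(b_d)=f(a_d)$.

If (1) fails, both $a_{g(d)}$ and $c_{g(d)}$ converge to $f(x)$ along $p$. Every
point other than $x$ has a neighbourhood that contains no $a_e$, or one that
contains no $c_e$. Hence $f(x)=x$. For $G\in\G$ the set $\{x\}\cup(G\times K)$
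is open, and so $G\in g(p)$.
\end{proof}

\begin{exa}\label{lower1}
\emph{In both $\Top$ and $\Haus$, proofs of length $2^\alpha$ are needed.} Take
an independent family $(A_\xi)_{\xi<2^\alpha}$ of subsets of $D$
\cite[Lemma 7.7]{J}. Choose free ultrafilters $p_\xi$ such that
$A_\eta\in p_\xi$ iff $\eta=\xi$. Put
\[ \G=\bigcap_\xi p_\xi,\qquad \G_\eta=\bigcap_{\xi\ne\eta}p_\xi,\qquad
\HH=\{\id\colon P\to Y(p_\xi)\}_{\xi<2^\alpha}.\]
Convergence along all $p_\xi$ implies convergence along $\G$, so
$\HH\models h$. We show that $\HH\nvdash_k h$ for $k\le2^\alpha$.

Let $(X_i)_{i\le\gamma}$ be a complex in $\Top$ with $X_0=P$ and
$\gamma<2^\alpha$. The members of $\HH$ are bijective, so all $X_i$ have the
underlying set of $P$. At limit ordinals the topologies are intersected. If step
$i$ attaches $P\to Y(p_\xi)$ along $f\colon P\to X_i$, then an open set $O$ of
$X_i$ stays open iff
\begin{equation}\tag{$\dagger$}
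f(x)\in O\quad\text{implies}\quad\{d:f(b_d)\in O\}\in p_\xi .
\end{equation}
By induction, every open set of $B$ is open in $X_i$. Indeed, the induction
hypothesis allows us to apply Lemma \ref{rigid} to $f\colon P\to B$ and
$p_\xi$. In case (1), $f(b_d)=f(a_d)$ almost everywhere, so $(\dagger)$ holds
for all open sets of $X_i$. In case (2), put $u_i=g(p_\xi)\supseteq\G$. Then
$(\dagger)$ says that $x\in O$ implies $\{e:b_e\in O\}\in u_i$, which is true
for the open sets of $B$. In particular all $X_i$ are Hausdorff, so the
complexes on $P$ in $\Haus$ are the same as in $\Top$.

Choose $\eta$ such that $p_\eta$ differs from all the $u_i$. Then
$u_i\supseteq\G_\eta$ for each $u_i$. To see this, pick
$S\in p_\eta\setminus u_i$. For $G\in\G_\eta$ we have
$G\cup S\in\G\subseteq u_i$, and hence $G\in u_i$. The same induction now shows
that every open set of $Y(\G_\eta)$ is open in $X_\gamma$.

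The complement of $\{b_d:d\in A_\eta\}$ is open in $Y(\G_\eta)$ but not in $B$.
So $\id\colon B\to X_\gamma$ is not continuous, and the complex does not factor
through $h$. By Lemma \ref{normal}, $\HH\nvdash_k h$.
\end{exa}

\begin{exa}\label{lower2}
\emph{In some epireflective subcategory of $\Top$, $2^{2^\alpha}$ assumptions
are needed.} Let $\G$ consist of the subsets of $D$ whose complement has
cardinality less than $\alpha$. Let $\U$ be the set of ultrafilters containing
$\G$. Every subset of $D$ of cardinality $\alpha$ belongs to $2^{2^\alpha}$
members of $\U$ \cite[Theorem 7.6]{J}. For $V\subseteq\U$ put
$Y_V=Y(\mathcal PD,V)$. In this space the points $b_d$ have a limit along
$p\in\U$ iff $p\in V$.

Let $\B$ consist of the spaces $X$ with the following property: whenever
$f\colon P\to X$ is continuous and $f(b_d)$ has a limit along every $p\in\U$,
the map $f$ is continuous on $B$. This class is closed under products and
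subspaces. It contains $B$, because by Lemma \ref{rigid} every continuous
$f\colon P\to B$ is continuous on $B$.

The class $\B$ also contains $Y_V$ whenever $|V|<2^{2^\alpha}$. Indeed, let
$f\colon P\to Y_V$ have all the limits in question. Take $g$ as in
Lemma \ref{rigid}, and let $A$ be the set of $d$ for which $f$ is not constant
on $K_d$. If $|A|<\alpha$, then $f$ is continuous on $B$. Suppose that
$|A|=\alpha$. Each $p\in\U$ containing $A$ satisfies (2), so $g(p)\in V$. In
particular $|g(A)|=\alpha$, and $g$ is injective on some $A'\subseteq A$ of
cardinality $\alpha$. The members of $\U$ containing $A'$ then have
$2^{2^\alpha}$ distinct images in $V$, a contradiction.

Thus $h$ and the inclusions $h_p\colon P\to Y_{\{p\}}$, $p\in\U$, are morphisms
of $\B$ between spaces with $\alpha$ points. A map $f$ on $P$ extends along
$h_p$ iff $f(b_d)$ has a limit along $p$. By the definition of $\B$ we
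therefore have $\{h_p\}_{p\in\U}\models h$.

Now let $V_0\subseteq\U$ with $|V_0|<2^{2^\alpha}$, and put
\[ V=\U\cap\{g(p): p\in V_0,\ g\colon D\to D\}.\]
Then $|V|\le|V_0|\cdot2^\alpha<2^{2^\alpha}$, so $Y_V\in\B$. By
Lemma \ref{rigid}, $Y_V$ is injective with respect to $h_p$ for all $p\in V_0$.
But the inclusion $P\to Y_V$ is not continuous on $B$. Hence, for
$k\le2^{2^\alpha}$, the $k$-ary logic of $\B$ is not even compact for the
spaces with at most $\alpha$ points.
\end{exa}

\begin{prob}
For Hausdorff spaces with at most $\alpha$ points, the $k$-ary logic of $\Haus$
is incomplete when $k\le2^\alpha$ and complete when $k>2^{2^\alpha}$. Is it
complete for $k=(2^\alpha)^+$? By Theorem \ref{epi}, a counterexample would
have to use more than $2^\alpha$ assumptions.
\end{prob}

\end{document}
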